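\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}

\title[Compact hypertoric DM stacks]{The Classification of Compact Hypertoric Deligne--Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the projective symplectic orbifolds with a Lagrangian fibration that is locally a hypertoric moment map. They are finite quotients of products of elliptic K3 orbifolds and an abelian variety. This follows from a theorem on arbitrary Lagrangian fibrations: if the fibration is potentially semistable in codimension two, then only elliptic isogeny factors of its fibres degenerate along divisors.
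\end{abstract}
\maketitle

\section{Introduction}

Hyperplane arrangements give a large supply of noncompact hyperk\"ahler orbifolds \cite{BD}, \cite{HS}. Jiang and Tseng \cite{JT} constructed them as Deligne--Mumford stacks, computed their orbifold Chow rings, and asked for their hyperk\"ahler resolutions. Compact hyperk\"ahler manifolds are scarce, and Beauville's two series \cite{Be} are resolutions of orbifolds. So one would like to know which compact orbifolds can be assembled from hypertoric pieces. In this paper we answer this question in the projective category.

The torus action of a hypertoric stack cannot survive on a compact hyperk\"ahler orbifold, but its moment map can. Let $(\cX,\omega)$ be a projective symplectic orbifold of dimension $2n$, let $\cB$ be a projective orbifold of dimension $n$, and let $f:\cX\to\cB$ be a surjective morphism with connected fibres. We call $(\cX,f)$ a \emph{compact hypertoric DM stack} if every point of $\cX$ and its image have analytic orbifold charts in which
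\begin{equation}\label{normal}
\omega=\sum_{i=1}^n dz_i\wedge dw_i,\qquad
f=(z_1w_1,\dots,z_kw_k,z_{k+1},\dots,z_n)
\end{equation}
for some $0\le k\le n$. This is the local form of the moment map of a hypertoric DM stack. It is also the normal form of a nondegenerate singularity of an integrable system, cf.\ \cite{Ve}.

A \emph{K3 orbifold} is a simply connected projective symplectic orbifold of dimension two. Its minimal resolution is a K3 surface.

\begin{thm}\label{main}
Let $(\cX,f)$ be a compact hypertoric DM stack. Then
$$\cX\cong[(\cS_1\times\cdots\times\cS_r\times A)/G],$$
where the $\cS_i$ are K3 orbifolds, $A$ is an abelian variety, and $G$ is a finite group. There are genus one fibrations $g_i:\cS_i\to\PP^1$ and a Lagrangian abelian subvariety $A_0\subset A$ such that, on coarse spaces, the lift of $f$ to the product is the map
$$g_1\times\cdots\times g_r\times(A\to A/A_0)$$
followed by a finite morphism.
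\end{thm}

In particular, an irreducible symplectic orbifold of dimension at least four is never hypertoric. Any hyperk\"ahler manifold obtained by resolving a compact hypertoric stack comes from the construction of Fujiki and Beauville \cite{Fu}, \cite{Be}, which resolves finite quotients of such products.

The main step holds for singular varieties and involves only monodromy. Let $X$ be a projective symplectic variety. By a \emph{Lagrangian fibration} $f:X\to B$ we mean a surjection onto a normal projective variety whose general fibre is a Lagrangian abelian variety contained in $X_{\rm reg}$. Fix a dense Zariski open set $B^\circ\subset B_{\rm reg}$ over which $f$ is smooth, and let $\Lambda$ be the local system $H_1(X_b,\Z)$ on it. The \emph{local monodromy group} at $b\in B$ is the image of $\pi_1(U\cap B^\circ)$ in $GL(\Lambda)$, for a small neighbourhood $U$ of $b$. We call $f$ \emph{potentially semistable} at $b$ if this group has a subgroup of finite index in which
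\begin{equation}\label{ss}
(g-1)(h-1)=0\quad\text{for all }g,h.
\end{equation}
By the monodromy theorem this holds at the general point of every divisor. We show that it can rarely hold one codimension further.

\begin{thm}\label{general}
Suppose that a Lagrangian fibration $f:X\to B$ is potentially semistable outside a closed algebraic subset of codimension at least three. Then there is an orthogonal decomposition of variations of Hodge structure
$$\Lambda_\Q=\Lambda_{\rm ell}\oplus\Lambda_0$$
with the following properties. On a finite \'etale cover of $B^\circ$, the summand $\Lambda_{\rm ell}$ is the homology of a product of non-isotrivial families of elliptic curves. The summand $\Lambda_0$ has finite monodromy around every prime divisor of $B$.
\end{thm}

\begin{cor}\label{hk}
Let $f$ be a Lagrangian fibration of a projective irreducible hyperk\"ahler manifold, with infinite monodromy around some divisor. If $f$ is potentially semistable outside codimension three, then its fibres over $B^\circ$ are isogenous to products of elliptic curves.
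\end{cor}

The Hilbert schemes of an elliptic K3 surface with nodal fibres satisfy these hypotheses. When the fibres degenerate and do not split in this way, the corollary forces points in codimension two that no finite base change makes semistable. The cuspidal curves in a Beauville--Mukai system are the standard example.

Here is the idea of the proof. Near a divisor where the fibres degenerate, the period of the vanishing cycle has a canonical primitive $z$. We prove that $z$ is holomorphic and has no zeros besides the degenerate divisors with that vanishing cycle. The second assertion is the main point, and we deduce it from the normality of the boundary of a plt pair. It follows that the nearby level sets of $z$ on a surface section are compact. They are therefore algebraic, and this splits off an elliptic curve.

Closed almost toric manifolds of real dimension four were classified by Leung and Symington \cite{LS}. Lagrangian fibrations with compact fibres and hypertoric singularities do exist over a polydisc, for every graph. They are due to Hausel and Proudfoot, see \cite{DMS}, so the obstruction in Theorem \ref{main} is global. For an irreducible hyperk\"ahler \emph{manifold} over a smooth base, nonexistence of semistable fibrations with $n\ge2$ can be read off from known results. The base is $\PP^n$ \cite{Hw}, its tangent bundle is the Hodge bundle \cite{Ma2}, and the Hodge bundle of a semistable family has $\mathrm{ch}_2=0$ \cite{EV}. That argument does not cover orbifold bases or potential semistability, where examples exist in every dimension. Related work includes that of Hwang and Oguiso \cite{HO} on general singular fibres, of Amerik and Campana \cite{AC} on product decompositions forced by a smooth divisor, and of Kim, Laza and Martin \cite{KLM} on isotrivial fibrations.

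Our results are rigidity theorems, and they produce no new hyperk\"ahler manifold. We do not determine which groups $G$ in Theorem \ref{main} give a quotient with a hyperk\"ahler resolution, and we prove nothing further about $\Lambda_0$.

Section \ref{local} treats the local structure of compact hypertoric stacks. Section \ref{periods} studies the periods of a potentially semistable fibration. We prove Theorem \ref{general} in Section \ref{level} and Theorem \ref{main} in Section \ref{class}. Examples are in Section \ref{app}.

\subsection*{Conventions}
We work over $\C$. An orbifold is a connected smooth separated DM stack with trivial generic stabilizer. It is projective if its coarse space is. Fundamental groups and \'etale covers of orbifolds are those of the stack. The coarse spaces of $\cX,\cB$ are written $X,B$. A symplectic variety is a normal variety with a symplectic form on its smooth locus that extends holomorphically to a resolution. It has rational singularities and trivial canonical bundle. Neighbourhoods are analytic.

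\section{Compact Hypertoric DM Stacks}\label{local}

\subsection*{The local models}
Let $\mathcal A=(N,\beta,\theta)$ be a stacky hyperplane arrangement as in \cite{JT}, with $N$ free of rank $n$ and vectors $b_1,\dots,b_m\in N$. The functions $z_iw_i$ define the moment map
$$\cM(\mathcal A)\longrightarrow N^*\otimes\C\subset\C^m.$$
The stack is covered by charts $[\C^{2n}/G_\sigma]$, one for each basis $\sigma$ among the $b_i$ \cite[Section 4]{JT}. In the linear coordinates $b_i$, $i\in\sigma$, the moment map on this chart is $(z_iw_i)_{i\in\sigma}$. Where $(z_i,w_i)\ne(0,0)$, the function $z_iw_i$ can be taken as a Darboux coordinate. This gives (\ref{normal}). The critical values are the hyperplanes $b_i^\perp$.

\subsection*{The period lattice}
We recall the standard description of a smooth projective Lagrangian fibration, see \cite{DM}. A covector $\alpha$ at $b$ defines a Hamiltonian vector field $\xi_\alpha$ along the fibre $X_b$. The covectors whose time-one flow is the identity form a lattice, which we identify with $\Lambda_b=H_1(X_b,\Z)$. Thus
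$$\Lambda\subset\Omega^1_{B^\circ},\qquad \Lambda_b\otimes\R=T^*_bB.$$
We call the local sections of $\Lambda$ \emph{periods}. They are closed holomorphic $1$-forms. If $\omega=d\vartheta$ above an open set, then the period of a family of cycles $\gamma$ is $\pm d\int_\gamma\vartheta$.

Fix a Fubini--Study form $\eta$ on $X$. It polarizes $\Lambda$. We write $\|\alpha\|$ for the length of $\xi_\alpha$ in the flat metric on $X_b$ with class $[\eta]$.

\subsection*{Local monodromy}
Let $(\cX,f)$ be a compact hypertoric DM stack, and let $U\to\cB$ be a small ball charting a point $b$. Cover the fibre over $b$ by finitely many charts (\ref{normal}), and shrink $U$ so that they cover $\cX_U$. Each chart provides $k$ functions $z$ on $U$ with $dz\neq0$, namely those for which $z\circ f=z_iw_i$. We call them \emph{vanishing coordinates}. Their zero sets make up the set of critical values, which we call the \emph{discriminant}.

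At a point where $f$ is a submersion, a stabilizer of $\cX_U$ fixes a Lagrangian subspace of the cotangent space pointwise. It is symplectic and of finite order, so it is trivial. Hence $\cX_U$ is a smooth family of abelian varieties off the discriminant, and $X\to B$ is a Lagrangian fibration.

\begin{lem}\label{PL}
For every vanishing coordinate $z$, the form $2\pi i\,dz$ is a period. If $T$ is the monodromy around a component $D$ of the discriminant in $U$, then $(T-1)\Lambda_\Q$ is spanned by the forms $2\pi i\,dz$ with $\{z=0\}=D$. In particular $T$ is unipotent and nontrivial, and $X\to B$ is potentially semistable everywhere.
\end{lem}

\begin{proof}
The flow of $2\pi i\,z_1w_1$ rotates $z_1$ and $w_1$ in opposite directions and has period one. So $2\pi i\,dz$ lies in $\Lambda$ on an open set, and hence everywhere off the discriminant. Its homology class is the vanishing circle of that chart.

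Restrict the family to a disc $\delta$ transverse to $D$ at a general point. The total space is a smooth orbifold, and its critical points have local equation $z_1w_1$. Its Milnor fibres are connected, so nearby cycles give an exact sequence
$$0\to H^1(\cX_\delta,\Q)\to H^1(X_t,\Q)\to H^0(R^1\psi\,\Q).$$
Thus the kernel of $H_1(X_t,\Q)\to H_1(\cX_\delta,\Q)$ is spanned by the vanishing circles. By the local invariant cycle theorem \cite{Cl} this kernel is $(T-1)\Lambda_\Q$. Here we apply that theorem to a resolution of the coarse space, which has the same $H^1$.

The monodromy group over $U$ is generated by conjugates of these $T$, and it fixes all the forms $2\pi i\,dz$. So it satisfies (\ref{ss}). It has finite index in the local monodromy group of the coarse space.
\end{proof}

\section{Properties of Periods}\label{periods}

In this section and the next, $f:X\to B$ is as in Theorem \ref{general}. Let $B_*\subset B$ be the complement of the exceptional set of codimension at least three.

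\subsection*{A finite base change}
Let $\pi:B'\to B$ be the normalization of $B$ in the Galois cover of $B^\circ$ that trivializes $\Lambda/3\Lambda$. Fix $p\in\pi^{-1}(B_*)$ and a small neighbourhood $U$ of $p$, invariant under the stabilizer of $p$. Put $U^\circ=U\cap\pi^{-1}(B^\circ)$. It is connected because $B'$ is normal.

The whole monodromy group of $U^\circ$ satisfies (\ref{ss}). Indeed, its elements are quasi-unipotent and congruent to $1$ modulo $3$, hence unipotent. Applying (\ref{ss}) to suitable powers gives $\log g\log h=0$ for all $g,h$.

Let $W=\sum_g(g-1)\Lambda_\Q$. The space of invariants is $W^\perp$, and it contains $W$. Choose a Lagrangian subspace $L\subset\Lambda_\Q$ with $W\subset L\subset W^\perp$, and a symplectic basis $\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_n$ with $\lambda_i\in L$. The $\lambda_i$ form a single-valued frame of $\Omega^1_{U^\circ}$, and
$$\mu_i=\sum_j\tau_{ij}\lambda_j$$
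with $\tau$ in Siegel space. Up to a constant, the Gram matrix of the $\lambda_i$ is $(\operatorname{Im}\tau)^{-1}$.

Let $D\subset U$ be a prime divisor, with equation $t$ at a general point. Write its monodromy as $(T_D-1)\mu_i=\sum_jN_{ij}\lambda_j$. Near that point
\begin{equation}\label{growth}
\tau=\frac{\log t}{2\pi i}N+\tau_0,\qquad
c\le\operatorname{Im}\tau\le C\,\bigl|\log|t|\bigr|,
\end{equation}
where $\tau_0$ is holomorphic and $c,C>0$. To see this, take $v\in\Z^n$. For sufficiently divisible $m>0$, the function $\exp(2\pi i\,m\,v^T\tau v)$ is single-valued, bounded and nonzero off $D$. So it is a power of $t$ times a unit. This gives the formula and the upper bound. The lower bound is the minimum principle for the superharmonic functions $v^T(\operatorname{Im}\tau)v$, $v\in\R^n$, on transverse discs.

\subsection*{Holomorphic primitives}

\begin{lem}\label{primitive}
There are holomorphic functions $a_i$ on $U$ with $a_i(p)=0$ and $da_i=\lambda_i$.
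\end{lem}

\begin{proof}
Let $\widetilde X\to X$ be a projective resolution that is an isomorphism over $X_{\rm reg}$. Let $F$ be the fibre of $\widetilde f:\widetilde X\to B$ over $\pi(p)$.

We first follow Matsushita \cite{Ma1}. The sheaf $R^2\widetilde f_*\mathcal O_{\widetilde X}\cong R^2\widetilde f_*K_{\widetilde X}$ is torsion free by \cite{Ko}. The section defined by $\overline\omega$ vanishes on $B^\circ$, so it is zero. Hence $\omega$ pulls back to zero on a resolution of each component of $F$. By \cite[Proposition 8.2.7]{De}, a class on $\widetilde X$ with this property vanishes in $H^2(F,\C)$. Therefore $\omega=d\vartheta$ near $F$, for a smooth form $\vartheta$. Integrating $\vartheta$ over invariant cycles gives single-valued primitives $a_i$ on $U^\circ$.

Let $\kappa$ be the $(1,1)$-form of the metric on $TB^\circ$ dual to $\|\cdot\|$. Since $\omega$ vanishes on the fibres, $\kappa$ is a constant multiple of the fibre integral of $\omega\wedge\overline\omega\wedge\eta^{n-1}$. This last form is smooth on $\widetilde X$, and $\widetilde f$ is proper. So $\kappa$ has finite integral over a small punctured disc transverse to a divisor $D$ at a general point. By (\ref{growth}), $\|\lambda_i\|$ is bounded there. Thus $\lambda_i$ is square integrable on each such disc, and $a_i$ has a removable singularity on it. It follows that $a_i$ extends across the general point of $D$. By normality it extends to $U$.
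\end{proof}

Put $\Omega=da_1\wedge\cdots\wedge da_n$. For a prime divisor $D\subset U$, let $e_D$ be the ramification index of $\pi$, and put $k_D=1+\ord_D\Omega$.

\begin{lem}\label{divisor}
For every prime divisor $D\subset U$ the following hold.
\begin{enumerate}
\item $1\le k_D\le e_D$.
\item The forms in $L_\C$ that restrict to zero on $D$ span at most a line. If $0\ne da\in L_\C$ and $a|_D=0$, then $\ord_Da=k_D$.
\item If $T_D\ne1$, then $(T_D-1)\Lambda_\Q$ is a line, and it restricts to zero on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Work at a general point of $D$. Let $\varphi$ be a holomorphic function near its image in $B$. By normality, the Hamiltonian field of $\varphi\circ f$ extends to a derivation across the singularities of $X$. Its $\eta$-length is therefore bounded above a smaller neighbourhood. The flat metric on a fibre is the average of the translates of $\eta$. So $\|d\varphi\|$ is bounded.

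Write $\pi^*d\varphi=\sum c_i\lambda_i$. By (\ref{growth}), $|c_i|^2=O(|\log|t||)$, so the $c_i$ are holomorphic. Choose coordinates in which $\pi=(s_1,\dots,s_{n-1},t^{e_D})$. We have shown that
$$ds_1,\ \dots,\ ds_{n-1},\ d(t^{e_D})\ \in\ \sum_i\mathcal O\,da_i.$$
Taking the exterior product gives (1).

It also follows that the $da_i$ span the cotangent space of $D$, which gives the first part of (2). For the second part, complete $da$ to a basis of $L_\C$. The other $n-1$ forms restrict to a frame on $D$, so $\ord_D\Omega=\ord_Da-1$.

Finally, substitute (\ref{growth}) in $d\mu_i=0$. We find that $(dt/t)\wedge\sum_jN_{ij}\lambda_j$ is holomorphic. Thus $\sum_jN_{ij}\lambda_j$ restricts to zero on $D$, and (3) follows from (2).
\end{proof}

We call $D$ \emph{degenerate} if $T_D\neq1$. Its \emph{vanishing periods} are the two generators $\pm\lambda$ of $\Lambda\cap(T_D-1)\Lambda_\Q$. They lie in $W$, so they are defined on all of $U^\circ$.

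\section{Level Sets of Vanishing Periods}\label{level}

\subsection*{The zero set}

\begin{prop}\label{zero}
Let $\lambda$ be a vanishing period of a degenerate branch through $p$, and let $z$ be its primitive with $z(p)=0$. Near $p$, the set $\{z=0\}$ is the union of the degenerate branches with vanishing periods $\pm\lambda$.
\end{prop}

\begin{proof}
These branches lie in $\{z=0\}$ by Lemma \ref{divisor}(3). The stabilizer of $p$ in the Galois group of $\pi$ acts on $W$ by pullback. Let $H$ be the kernel of this action, and let $q:U\to U/H$ be the quotient map. The function $z$ descends to $U/H$. It suffices to show that its divisor $P$ on $U/H$ is normal. For then $P$ is irreducible at $q(p)$, so $H$ permutes the branches of $\{z=0\}$ transitively, and $H$ fixes $\lambda$.

Let $e'_D$ be the ramification index of $q$ along a prime divisor $D$. We claim that
\begin{equation}\label{effective}
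k_D\le e'_D.
\end{equation}
Let $I$ be the inertia group of $D$, which is cyclic of order $e_D$. If $I\subset H$, the claim is Lemma \ref{divisor}(1). Otherwise $I$ has an eigenvector $da\in W_\C$ with nontrivial character. The primitive with $a(p)=0$ is an eigenfunction with the same character, so it vanishes on $D$. By Lemma \ref{divisor}(2), such eigenvectors span only one line. As $W$ is defined over $\Q$, the character has order two. So $e'_D=e_D/2$ and
$$k_D=\ord_Da\equiv e_D/2\pmod{e_D}.$$
Since $1\le k_D\le e_D$, we get $k_D=e'_D$. This proves (\ref{effective}).

For $h\in H$, the subspace $h^*L$ is another admissible choice of $L$. By (\ref{growth}), the transition matrix between the two frames and its inverse have at most logarithmic growth at general points of divisors. Both therefore extend to $U$, and $h^*\Omega/\Omega$ is a unit. The pluricanonical form $\prod_{h\in H}h^*\Omega$ descends meromorphically to $U/H$. It shows that, for
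$$\Delta=\sum_{q(D)}\Bigl(1-\frac{k_D}{e'_D}\Bigr)q(D),$$
we have
$$K_{U/H}+\Delta\sim_\Q0,\qquad q^*(K_{U/H}+\Delta)=K_U-\operatorname{div}\Omega.$$
By (\ref{effective}) the coefficients of $\Delta$ lie in $[0,1)$. If $z$ vanishes on $D$, its order along $q(D)$ is $k_D/e'_D$, which must then be $1$. So $P$ is reduced and has no component in common with $\Delta$.

Let $E$ be an exceptional divisor over $U$. After a change of basis of $L$ we may assume that $z=a_1$. On a smooth model, the form
$$\frac\Omega z=\frac{dz}{z}\wedge da_2\wedge\cdots\wedge da_n$$
has at most a simple pole along $E$. Its residue is a multiple of $(da_2\wedge\cdots\wedge da_n)|_E$. This is zero, because the $a_i$ are functions on $U$ and the image of $E$ has dimension at most $n-2$. Hence the log discrepancy of $E$ for $(U,\operatorname{div}z-\operatorname{div}\Omega)$, which is $1+\ord_E(\Omega/z)$, is positive.

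Positivity of exceptional log discrepancies descends under crepant finite maps \cite[Proposition 5.20]{KM}. So $(U/H,\Delta+P)$ is plt. The reduced boundary of a plt pair is normal \cite[Proposition 5.51]{KM}. The proof of that fact uses resolution and relative Kawamata--Viehweg vanishing, and so applies to analytic germs \cite{Na}. Thus $P$ is normal.
\end{proof}

\subsection*{Compact level sets}
For a nonzero germ of a period $\lambda$ on $B^\circ$, put
$$V_\lambda=\{\mu\in\Lambda_\Q:\ \mu\wedge\lambda=0\text{ identically as a $2$-form}\}.$$

\begin{prop}\label{elliptic}
Let $\lambda$ be a vanishing period. Then $V_\lambda$ has dimension two and is preserved by a subgroup of finite index in $\pi_1(B^\circ)$. It is the homology of a family of elliptic curves whose $j$-invariant is nonconstant and satisfies $dj\wedge\lambda=0$.
\end{prop}

\begin{proof}
We first prove the statement on finite index. It is trivial for $n=1$, so let $n\ge2$.

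Let $S\subset B$ be a complete intersection surface of very ample divisors, with $S=B$ if $n=2$. For general $S$ we have $S\subset B_*$, the surface $S^\circ=S\cap B^\circ$ is smooth and connected, and $\pi_1(S^\circ)\to\pi_1(B^\circ)$ is onto. We can also arrange that, for periods $\mu,\nu$,
\begin{equation}\label{detect}
(\mu\wedge\nu)|_S=0\quad\Longrightarrow\quad\mu\wedge\nu=0.
\end{equation}
Indeed, on a ball in $B^\circ$ there are only countably many nonzero forms $\mu\wedge\nu$. Choose $S$ to have a tangent plane on which none of them vanishes, and use analytic continuation along $S^\circ$. Put $S'=\pi^{-1}(S)$. It meets every prime divisor of $B'$.

On $\pi^{-1}(B_*)$ consider the sheaf $U\mapsto H^0(U^\circ,\Lambda)$, and let $\cV$ be its \'etal\'e space. This is an analytic space locally isomorphic to $B'$. It is Hausdorff, since distinct sections over a connected open set have distinct germs everywhere. Let $Z\subset\cV$ consist of the pairs $(p,\nu)$ in which $\nu$ is a vanishing period of a degenerate branch through $p$. Above a small open set, $Z$ is the union of two copies of each of finitely many divisors. So $Z$ is proper over $\pi^{-1}(B_*)$.

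Near $(p,\nu)\in Z$ take the primitive of $\nu$ that vanishes at $p$. By Proposition \ref{zero} its zero set is $Z$. In particular these germs agree at nearby points of $Z$. Let $\cV_S$ and $Z_S$ be the parts of $\cV$ and $Z$ above $S'$. Since $Z_S$ is compact, the germs define a holomorphic function $z$ near $Z_S$ in $\cV_S$, with zero set $Z_S$. Take a relatively compact neighbourhood $\mathcal N$ of $Z_S$ in the domain of $z$. Then $|z|\ge\epsilon>0$ on its boundary. Hence
$$\{z=t\}\cap\mathcal N\quad\text{is compact for }|t|<\epsilon.$$

After analytic continuation along its divisor, $\lambda$ defines a point of $Z_S$. Near that point choose a small bidisc $O\subset\mathcal N$ above $S^\circ$ on which $dz=\lambda|_S\ne0$ and $|z|<\epsilon$. Each level curve of $z$ in $O$ lies on an irreducible compact curve in $\mathcal N$. Let $M_t$ be the normalization of that curve. The maps $M_t\to S'$ are algebraic, and they have uncountably many different images.

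Maps from smooth projective curves to $S'$ lie in countably many algebraic families with smooth irreducible bases. So there is such a family $\cM\to\Sigma$, with a dominant map $\phi:\cM\to S'$, that has one of the $M_t$ as a fibre. On this fibre $\phi$ lifts to $\mathcal N$. Since $M_t$ is compact and $\mathcal N\to S'$ is a local isomorphism, the lift extends to a neighbourhood of $M_t$. The pullback of $z$ is constant on each nearby fibre, as those fibres are compact and connected. Thus, near a point $m\in M_t$ above $O$, the form $\phi^*\lambda$ vanishes on the fibres of $\cM\to\Sigma$.

Let $\cM^\circ$ be the preimage of $S^\circ$ in $\cM$. Continue $\lambda$ along a loop $g$ in $\cM^\circ$ based at $m$. Then $\phi^*(g\lambda)$ also vanishes on the fibres. The map $\phi$ is dominant, and it is immersive on the fibres near $m$. Hence $g\lambda$ and $\lambda$ have a common kernel on an open subset of the surface $S$. By (\ref{detect}), $g\lambda\wedge\lambda=0$, so $gV_\lambda=V_\lambda$. A dominant morphism of smooth irreducible varieties has image of finite index on fundamental groups. So these loops give a subgroup of finite index in $\pi_1(B^\circ)$.

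Now let $n\ge1$. At any point, $V_\lambda\otimes\R$ embeds in the complex line $\C\lambda$. So $\dim V_\lambda\le2$. If the dimension were one, a subgroup $\Pi$ of finite index would fix $\lambda$. The representation of $\Pi$ on $\Lambda_\Q$ is semisimple \cite[Th\'eor\`eme 4.2.6]{De}, so no nonzero invariant lies in $(g-1)\Lambda_\Q$ for $g\in\Pi$. But $\lambda\in(T_D^l-1)\Lambda_\Q$ for every $l>0$, where $D$ is the divisor of $\lambda$. This is a contradiction.

Hence $V_\lambda\otimes\R$ is a complex line, and $V_\lambda$ defines a family of elliptic curves. The polarization is nondegenerate on $V_\lambda$, and $\ker(T_D-1)=\lambda^\perp$. So $T_D$ has infinite order on $V_\lambda$, and $j$ is nonconstant. Finally, write a basis of $V_\lambda$ as $\lambda,\sigma\lambda$. Both forms are closed, so $d\sigma\wedge\lambda=0$. As $j$ is a function of $\sigma$, we get $dj\wedge\lambda=0$.
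\end{proof}

\subsection*{Proof of Theorem \ref{general}}
Let $\Lambda_{\rm ell}$ be the sum of the monodromy translates of the spaces $V_\lambda$, over all degenerate divisors of $B'$. By Proposition \ref{elliptic} there are finitely many translates. On a finite \'etale cover each is a simple variation of Hodge structure of rank two, so $\Lambda_{\rm ell}$ is a direct sum of some of them. Put $\Lambda_0=\Lambda_{\rm ell}^\perp$. For every prime divisor $D$ of $B'$,
$$(T_D-1)\Lambda_0\subset\Lambda_0\cap\Lambda_{\rm ell}=0.$$
As $\pi$ is finite, the theorem follows. \qed

\subsection*{Proof of Corollary \ref{hk}}
The hypothesis gives $\Lambda_{\rm ell}\ne0$. If also $\Lambda_0\ne0$, the polarizations of the two summands are independent invariant classes in $H^2(X_b,\Q)$. Invariant classes come from $H^2(X,\Q)$ \cite[Th\'eor\`eme 4.1.1]{De}. But for an irreducible hyperk\"ahler manifold the restriction $H^2(X,\Q)\to H^2(X_b,\Q)$ has rank one \cite{Ma3}. So $\Lambda_0=0$. \qed

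\section{The Structure of $\cX$}\label{class}

Let $(\cX,f)$ be a compact hypertoric DM stack, and let $\cB^\circ$ be the complement of its discriminant. By Lemmas \ref{PL} and \ref{divisor}(3), the forms $2\pi i\,dz$ of Section \ref{local} are rational multiples of vanishing periods. So Proposition \ref{elliptic} applies to them.

\subsection{Fibrations over curves}

\begin{prop}\label{curve}
After a finite \'etale base change of $\cB$, every irreducible component $D$ of the discriminant is the support of a fibre of a morphism $h_D:B\to C_D$ onto a smooth projective curve.
\end{prop}

\begin{proof}
The group $\pi_1(\cB^\circ)$ permutes the finite set of translates of the spaces $V_\lambda$. A meridian $T$ of the discriminant, taken in an orbifold chart, satisfies $T^l=1+l(T-1)$. So it preserves every subspace preserved by one of its powers. The permutation action therefore factors through $\pi_1(\cB)$. After passing to the corresponding cover, each component $D$ determines a local subsystem $V_D$ of rank two containing its vanishing periods.

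The $j$-invariant of $V_D\cap\Lambda$ is a nonconstant rational function on $B$. Consider a chart at any point of $D$, and a vanishing coordinate $z$ of a branch of $D$ there. Since $dj\wedge dz=0$ and $dz\neq0$, the function $j$ is a nonconstant meromorphic function of $z$ alone. Hence $j:B\dashrightarrow\PP^1$ is a morphism near $D$, and near $D$ one of its fibres has support exactly $D$.

Resolve the indeterminacy by a normal model $\widehat B\to B$ that is an isomorphism near $D$. Let $\widehat B\to C_D$ be the Stein factorization. Its fibres are connected, so $D$ is the support of a whole fibre. A positive-dimensional fibre of $\widehat B\to B$ is connected and misses $D$. Its image in $C_D$ is therefore a point. As $B$ is normal, the map to $C_D$ descends to $B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use two known results. By Campana's decomposition theorem \cite{Ca}, a projective symplectic orbifold has a finite \'etale cover
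$$\cX'=A\times\cY_1\times\cdots\times\cY_s,$$
where $A$ is an abelian variety and the $\cY_i$ are simply connected irreducible hyperk\"ahler orbifolds. The symplectic form is a sum of forms on the factors. On a factor $\cY$ of dimension $2m$ there is a Fujiki relation
$$\int_{\cY}\alpha^{2m}=c\,q(\alpha)^m,\qquad \alpha\in H^2(\cY,\R),$$
with $c>0$ and $q$ a quadratic form \cite{Me}.

Apply the decomposition after the base change of Proposition \ref{curve}. A further \'etale cover only replaces $A$ by an isogenous variety. So we may assume that $\cX'$ is Galois over the original stack. Write $f':\cX'\to\cB$ for the induced map.

Fix a component $D$ of the discriminant, and put $u_D=h_D\circ f'$. The pullback $F\in H^2(X',\Q)$ of the class of a point is nonzero, and $F^2=0$. Since $H^1(\cY_i,\Q)=0$, the class $F$ is a sum of classes on the factors. The K\"unneth components of $F^2=0$ show that only one summand is nonzero. So $u_D$ contracts all curves in the other factors, and it factors through a single projection.

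That factor is not $A$. Indeed, the reduced fibres of a nonconstant map from an abelian variety to a curve are disjoint unions of translates of an abelian subvariety. They are smooth, whereas $f'^{-1}(D)$ has points with local equation $z_1w_1=0$.

So the factor is some $\cY$ of dimension $2m$. For an ample class $\alpha$ on it, the polynomial
$$c\,q(\alpha+tF)^m=\int_{\cY}(\alpha+tF)^{2m}$$
has degree exactly one in $t$. Hence $m=1$, and $\cY$ is a K3 orbifold. The Stein factorization of $u_D$ is a genus one fibration of $\cY$ over $\PP^1$. Functions pulled back from $B$ Poisson commute, and commuting functions on a symplectic surface are dependent. So two components that select the same factor give the same fibration.

Let $g_i:\cS_i\to\PP^1$, $1\le i\le r$, be the fibrations obtained in this way, and write
$$\cX'=\cS_1\times\cdots\times\cS_r\times\mathcal R.$$
For a general point $x\in\prod\cS_i$, the slice $\{x\}\times\mathcal R$ maps into $\cB^\circ$. Above $\cB^\circ$ the tangent bundle of $\cX'$ is an extension of $f'^*T_{\cB}$ by $f'^*\Omega^1_{\cB}$. As a smooth complex bundle it is therefore the pullback of
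$$\Omega^1_{\cB}\oplus\overline{\Omega^1_{\cB}}\cong\Lambda\otimes\C,$$
which is flat. Hence $c_2(\mathcal R)=0$ in real cohomology. A Ricci-flat K\"ahler metric on a compact orbifold with $c_2=0$ is flat, by Chern--Weil theory. So $\mathcal R$ has no irreducible hyperk\"ahler factor, and $\mathcal R=A$.

Let $\Phi$ be a connected component of a general fibre of $f'$. It lies in $E_1\times\cdots\times E_r\times A$, where $E_i$ is a smooth fibre of $g_i$. This submanifold is coisotropic and $\Phi$ is Lagrangian, so $\Phi$ is a union of characteristic leaves $E_1\times\cdots\times E_r\times\{a\}$. Thus
$$\Phi=E_1\times\cdots\times E_r\times(a+A_0)$$
for a Lagrangian abelian subvariety $A_0\subset A$. There are only countably many abelian subvarieties, so $A_0$ does not depend on $\Phi$.

The Stein factorization of $X'\to B$ and the map $X'\to(\PP^1)^r\times A/A_0$ now have the same general fibres. Both are equidimensional over normal varieties, hence universally open. So any two points in a fibre of either map are a limit of pairs of points in general fibres. The two maps therefore have the same fibres, and they coincide. \qed

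\section{Applications}\label{app}

We first see that every dimension occurs.

\begin{example}
Let $S\to\PP^1$ be a projective elliptic K3 surface with nodal fibres. Then
$$[S^n/\mathfrak S_n]\longrightarrow[(\PP^1)^n/\mathfrak S_n]$$
is a compact hypertoric DM stack. The Hilbert scheme $S^{[n]}$ is a hyperk\"ahler resolution of it. Likewise, let $A$ be the kernel of the sum map on $(E\times E')^{n+1}$, for elliptic curves $E,E'$. Projection to the $E$-coordinates makes $[A/\mathfrak S_{n+1}]$ a compact hypertoric stack with empty discriminant. It is resolved by a generalized Kummer variety.
\end{example}

\begin{example}
Let $S$ be a general elliptic K3 surface with a section of order two. Translation by this section is a symplectic involution with eight fixed points \cite{vGS}. For the diagonal action,
$$[(S\times S)/\Z_2]\longrightarrow\PP^1\times\PP^1$$
is a compact hypertoric stack. Its coarse space has $64$ points of type $\C^4/\pm1$. These are terminal and $\Q$-factorial, so there is no hyperk\"ahler resolution.
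\end{example}

Most hyperplane arrangements do not occur even locally.

\begin{prop}
The discriminant of a compact hypertoric DM stack has normal crossings. Suppose that the vectors $b_i$ of $\mathcal A$ have a minimal linear dependence with at least three terms. Then no neighbourhood of the core of $\cM(\mathcal A)$, with its moment map, is isomorphic to an open part of a compact hypertoric stack over a chart of the base.
\end{prop}

\begin{proof}
Choose one vanishing coordinate for each branch through a point of $\cB$. By the proof of Theorem \ref{main}, their pullbacks to $\cX'$ are locally functions on distinct factors $\cS_i$. By (\ref{normal}), the fibre contains a point where $f$ is a submersion. At such a point these pullbacks have nonzero differentials in distinct summands of the cotangent space. So the differentials of the vanishing coordinates are independent.

For $\cM(\mathcal A)$, the critical values near the core are the hyperplanes $b_i^\perp$. Under the stated hypothesis they do not have normal crossings at the origin.
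\end{proof}

For example, $T^*\PP^2$ and $T^*\PP(1,1,2)$ are excluded. A Lagrangian plane can lie in a fibre of a compact hyperk\"ahler fourfold, but the fibration must then have a degenerate singularity somewhere.

\medskip
\noindent\textbf{Question.} Is the summand $\Lambda_0$ in Theorem \ref{general} always isotrivial, as it is in the hypertoric case?

\end{document}
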